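# Theory of Repetitive Optical Readout of Nuclear Spins in a Molecular System at Room Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nuclear memory for an optical spin sensor should be quick to write and should survive many readouts. Fast, optically detected control of ¹⁴N spins was recently achieved at room temperature in the triplet state of 6,13-diazapentacene. Here, we show from the reported spin Hamiltonian that a bit written in this way flips within 46 optical cycles on average. Retuning the hyperfine coupling only trades this lifetime against gate speed. We then remove the trade-off. We prove that the nuclear parity about the molecular normal survives at least 5 × 10⁴ cycles on average under the same conditions, and extend the bound to microwave driving and electron spin relaxation. One ground-state pulse transfers the rapidly written bit to this parity, and one microwave line reads it. The scheme keeps sub-microsecond writing, allows about a thousand times more readout cycles in this model, and gives optical access to coherent nuclear control in the spin-free ground state. The results are analytical and have not been tested experimentally.

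Optical readout usually erases an electron spin after a few photons. Copying its state to a nucleus lets the measurement be repeated [1], which has enabled single-shot readout with the nitrogen-vacancy (NV) centre in diamond [2]. For the NV nitrogen nucleus, this requires an aligned field above about 0.25 T to suppress flips during illumination [3]. Ground-state nuclear control has also been detected through the metastable triplet of the ST1 defect, using a level anticrossing at which the readout repolarises the nucleus [4].

In molecules, optically detected nuclear resonance and the zero-field hyperfine structure of triplets were established at cryogenic temperatures [5,6]. Work of that period on optical nuclear polarisation and quadrupole resonance, by Stehlik, Dinse, von Borczyskowski and others, already used nuclear populations that outlast the triplet. Transient triplets have since mediated nuclear gates [7], and single molecular electron spins can now be detected at room temperature [8].

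The most advanced room-temperature result for molecular nuclei that we know of is due to Irving *et al.* [9]. They optically detected megahertz ¹⁴N Rabi oscillations in 6,13-diazapentacene (DAP), with control and detection confined to one triplet lifetime. They suggested ground-state storage, and chemical tuning to balance gate speed against decoherence. Whether a rapidly written nuclear state can withstand repeated excitation was left open.

Here we show that it can, by using all three levels of ¹⁴N. We quantify the damage done by hyperfine enhancement, bound the damage to a protected observable, and construct operations that write and read that observable. As in the NV centre, a large electronic gap supplies the protection. Our contributions are the bound for a driven, decaying and relaxing triplet, and a protocol that combines this protection with enhanced gates.

## Results

### The Cost of Hyperfine Enhancement

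We use the Hamiltonian of Ref. [9], in frequency units:

$$
H=DS_z^2+E(S_x^2-S_y^2)+Q+S_z\,[A_{zz}I_z+b(t)]+V,\qquad V=A_{xx}S_xI_x+A_{yy}S_yI_y. \tag{1}
$$

Here **I** = **I**₁ + **I**₂ is the total spin of the two nuclei, and $b=\gamma_eB_z$ describes any field along the molecular normal. The quadrupole term $Q$ gives each nucleus eigenstates $|x\rangle,|y\rangle,|z\rangle$ with energies $\epsilon_k$. The electron sublevels are $|X\rangle,|Y\rangle,|Z\rangle$. In the triplet we omit the nuclear Zeeman term, which is 10⁻⁴ of the electronic one.

The reported parameters [9,10] are:

- $D=1390.4$ MHz and $E=-84.9$ MHz;
- $(A_{xx},A_{yy},A_{zz})=(-0.793,-0.988,23.2)$ MHz, from density functional theory;
- $(\epsilon_x,\epsilon_y,\epsilon_z)=(-0.77,2.14,-1.37)$ MHz;
- initial populations $(P_X,P_Y,P_Z)=(0.743,0.143,0.114)$;
- decay rates $k_X=1/(4\ \mu\text{s})$ and $k_Z=1/(50\ \mu\text{s})$, with $k_Y$ between them.

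Intersystem crossing, decay and spin–lattice relaxation are Lindblad jumps between bare electronic levels and act trivially on the nuclei. A *cycle* is one passage through the triplet. The singlet states may have different quadrupole tensors, provided that they share the molecular axes.

Take one nucleus in $|z\rangle$ and store a bit in the states $|x\rangle,|y\rangle$ of the other. Define $\Delta=2|E|$, $\nu=\epsilon_y-\epsilon_x$ and $\alpha_\pm=A_{zz}/(\Delta\pm\nu)$. The ratio $r$ of nuclear to electronic Rabi frequency then lies between $2\alpha_+$ and $2\alpha_-$ (Methods). For DAP, $r=0.27$, comparable to the ratio 0.8/2.2 measured in Ref. [9].

**Proposition.** *At zero field, without $V$ or relaxation, this bit flips in one cycle with probability*

$$
p_{xy}=\frac{\alpha^2(1+\mu)(P_X/\mu+P_Y)}{1+\alpha^2(1+\mu)^2/\mu},\qquad \mu=\frac{k_X}{k_Y}, \tag{2}
$$

*up to a relative correction below 10⁻⁷. Here $\alpha=\alpha_-$ for initial state $|x\rangle$ and $\alpha=\alpha_+$ for $|y\rangle$.*

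The numerator is at least $\alpha^2(\sqrt{P_X}+\sqrt{P_Y})^2$, and $(1+\mu)^2/\mu\le14.58$ for every allowed $k_Y$. Hence

$$
p_{xy}\ge0.0219, \tag{3}
$$

and the bit flips within 46 cycles on average.

For weak mixing and $\nu\ll\Delta$, Eq. (2) gives $p_{xy}\gtrsim0.38\,r^2$, whatever the separate values of $A_{zz}$ and $\Delta$. Weakening the coupling until $p_{xy}=2\times10^{-5}$ would therefore slow the gate almost fortyfold. This cost is additional to the known noise sensitivity of hyperfine-enhanced nuclei [11].

### A Nuclear Parity That Survives Optical Cycling

Define the nuclear parities

$$
R_k=e^{i\pi I_k}=\prod_{j=1}^{2}\big(2|k\rangle\langle k|_j-1\big).
$$

The enhanced transition $x\leftrightarrow y$ reverses $R_y$. By contrast, $R_z$ commutes with the large coupling $A_{zz}$, with $b(t)$, and with the quadrupole term of every electronic state. Only $V$ can reverse it. To do so, $V$ must move the electron between the $Z$ band and the $XY$ band, which are more than 1 GHz apart.

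Let $v=\|V\|$, and let $g>2v$ be a lower bound, valid at all times, on the gap between these bands of $H-V$. Let $\theta\simeq v/g$ be the smaller root of $v(1+\theta^2)=g\theta$.

Relaxation jumps divide a cycle into *segments*. Let $n_Z$ and $n_{XY}$ be the mean numbers of segments that start in each band, with sum $n$. Let $\gamma_i$ be the total rate of leaving sublevel $i$, and set

$$
\Lambda=\frac{n_Z\max(\gamma_X,\gamma_Y)+n_{XY}\gamma_Z}{\min_i\gamma_i},\qquad
\kappa=\frac{1}{g-2v\theta}\int_0^\infty|\dot b(t)|\,e^{-k_Zt/2}\,dt,
$$

where $t=0$ is the moment of intersystem crossing.

**Theorem.** *For any nuclear state of definite $R_z$ and any continuous, piecewise smooth $b(t)$, the probability that $R_z$ reverses during a cycle obeys*

$$
p_z\le\theta^2\big(\sqrt n+\sqrt\Lambda+\kappa\big)^2. \tag{4}
$$

The proof (Methods) uses no expansion in $A_{zz}$ and no rotating-wave approximation. It applies to any number of ¹⁴N nuclei in a chromophore whose spin tensors all have $z$ as a principal axis, as planarity ensures.

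For DAP, $v=2.22$ MHz. Table I lists the resulting bounds.

**Table I.** Upper bounds on parity reversal per cycle. Readout pulses repeat every 100 µs. For relaxation we assume that each sublevel relaxes equally to the other two at a total rate of 1/(40 µs), the timescale quoted for pentacene [12].

| Conditions | $g$ (MHz) | $n\le$ | $\Lambda\le$ | $\kappa$ | $p_z\le$ |
|---|---|---|---|---|---|
| Zero field, no pulses | 1284 | 1 | 2.32 | 0 | 2.0 × 10⁻⁵ |
| Zero field, readout pulses | 1284 | 1 | 2.32 | 0.45 | 2.7 × 10⁻⁵ |
| Zero field, pulses, relaxation | 1284 | 2.25 | 6.03 | 0.45 | 5.9 × 10⁻⁵ |
| 2.5 mT, pulses, relaxation | 1218 | 2.25 | 6.03 | 1.55 | 1.1 × 10⁻⁴ |

The bound is uniform over nuclear states of definite parity, so the mean number of cycles to the first reversal is at least its reciprocal. Under the conditions of Eq. (3), this is 5 × 10⁴ cycles, more than a thousand times the lifetime of the driven bit.

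### Repetitive Optical Readout

The protected parity is visible in the $X\leftrightarrow Y$ spectrum. At zero field, all four states with $R_z=-1$ share a single line at 176.0 MHz. The five states with $R_z=+1$ have lines only at 168.5, 169.8, 181.7, 193.5 and 194.8 MHz (Methods).

The nearest even line is 5.6 MHz from the odd line. A 340 ns π pulse at 176.0 MHz, of the length used in Ref. [9], therefore exchanges $X$ and $Y$ for odd parity. It excites an even line with probability of about 7% or less.

One round of readout consists of a short laser pulse, this π pulse, a delay $t_d$, a short probe pulse and a reset period. Neglecting the few-percent corrections from state mixing and off-resonant excitation, the ground-state population at the probe is larger for even parity by

$$
(P_X-P_Y)\big(e^{-k_Yt_d}-e^{-k_Xt_d}\big).
$$

For $t_d=5$ µs and an illustrative $1/k_Y=20$ µs, the two populations are 0.57 and 0.28. The frequent $x\leftrightarrow y$ flips do no harm, because they change neither $R_z$ nor the odd line.

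Suppose that, whatever the earlier record, a round gives a detector click with probability at least $q_+$ if it starts with even parity, and at most $q_-<q_+$ if it starts with odd parity. Each round creates at most two triplets. A threshold on the counts from $m$ rounds then identifies the initial parity with error

$$
\varepsilon\le\exp\!\Big[-\tfrac m2\big(\sqrt{q_+}-\sqrt{q_-}\big)^2\Big]+2mp_z. \tag{5}
$$

For example, let a ground-state molecule give a click with probability 0.1, which requires efficient collection. Then $q_+\simeq0.057$ and $q_-\simeq0.028$. With the second row of Table I, 1500 rounds (0.15 s) give a single-shot error bound of about 10%. The driven bit would flip after producing only one or two clicks.

### Fast Writing and Coherent Ground-State Control

Writing $R_z$ directly in the triplet is slow. Its enhancement comes from $V$ and gives $r\simeq2|A_{yy}|/(D-E)=1.3\times10^{-3}$, about 200 times less than for the $x\leftrightarrow y$ transition. We therefore write $R_y$ and transfer it after the electron spin has gone.

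1. Start with the nuclei in $|zx\rangle$ and the sensing result stored as $X$ or $Z$.
2. Apply a radio-frequency π pulse along $z$ at 2.81 MHz. It converts $|zx\rangle$ to $|zy\rangle$ in $X$ and does nothing in $Z$. At the electronic Rabi frequency of 3.0 MHz used in Ref. [9], it takes $t_\pi=0.61$ µs.
3. Let the triplet decay.
4. Apply a π pulse $U$ along $x$ on the ground-state $y\leftrightarrow z$ quadrupole line. This takes 0.16 ms at an amplitude of 1 mT.

The last pulse exchanges $|y\rangle$ and $|z\rangle$ on each nucleus, so

$$
U^\dagger R_zU=R_y. \tag{6}
$$

The rapidly written bit now obeys Eq. (4). Only populations pass through step 3, so the random decay time and the change in quadrupole frequencies do not affect the bit.

To leading order, the writing error in the $X$ branch is $k_Xt_\pi/2\simeq8\%$ from decay during the pulse, plus at most $2\alpha^2\simeq4\%$ from mixing. These errors occur only once. If the nuclei are not fully initialised, the pulse addresses four of their nine states, which costs a constant factor in signal.

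Parity readout also detects coherent motion in the ground state without prior hyperpolarisation. Consider two ideal parity measurements on an otherwise unpolarised molecule, separated by a $y\leftrightarrow z$ pulse of length $t$ and Rabi frequency $\Omega_g$. For one nucleus, $\operatorname{tr}(R_zU^\dagger R_zU)=4\cos^2(\pi\Omega_gt)-1$. For two, the correlation between the outcomes is therefore

$$
\langle R_z(0)R_z(t)\rangle=\tfrac19\big[1+2\cos(2\pi\Omega_gt)\big]^2. \tag{7}
$$

This oscillation spans the range from 0 to 1. Its duration is limited by neither the triplet lifetime nor hyperfine-enhanced noise.

### Hydrogen Spins and Other Limits

This subsection concerns effects outside Eq. (1). Its numbers are perturbative estimates rather than proved bounds.

Hydrogen nuclei add a term $\mathbf S\cdot\mathbf h$. A static $h_z$ is already covered by the theorem as part of $b$. The in-plane components open a new channel, in which nitrogen exchanges parity with hydrogen. Eliminating the interband couplings to second order gives the parity-changing terms

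$$
W_X=\frac{2A_{yy}I_yh_y}{D-E},\qquad W_Y=\frac{2A_{xx}I_xh_x}{D+E},\qquad W_Z=-W_X-W_Y .
$$

A transition with matrix element $W$ and detuning $\delta\gg|W|$ has time-averaged probability $2|W|^2/\delta^2$. In an unpolarised parity sector, $\langle I_k^2\rangle\le3/2$. Axis $k$ therefore contributes at most about

$$
12\left(\frac{A_{kk}\,h_k^{\rm rms}}{D\,\delta}\right)^2 \tag{8}
$$

per segment. Using pentacene's tensors [12] for the twelve hydrogen sites and scaling to deuterium gives $h^{\rm rms}_{x,y,z}\simeq3.5,\ 1.3,\ 2.9$ MHz.

In $Z$, the nitrogen gaps are 0.60 MHz for $I_y$ and 3.51 MHz for $I_x$. Deuteron frequencies reduce them by about 0.15 MHz, and Eq. (8) gives 5 × 10⁻⁵ per segment.

In $X$ and $Y$ at zero field, some levels of opposite parity are accidentally only about 0.3 MHz apart. A bias of 2.5 mT ($b=70$ MHz) removes this coincidence. The $X\leftrightarrow Y$ lines then lie near

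$$
F_M=2\sqrt{E^2+(b+MA_{zz})^2},
$$

where $M$ is the eigenvalue of $I_z$. Odd parity is read at $F_{-1}=194$ MHz and $F_{+1}=252$ MHz. The differences in sublevel population and decay rate are each reduced by the factor $\Delta/F_M$, here 0.88 and 0.67. Adjacent $M$ levels are at least 8.8 MHz apart before quadrupole and deuteron shifts. This leaves $\delta\gtrsim4$ MHz, or about 4 × 10⁻⁶ per segment.

Adding these contributions to the last row of Table I gives about 1.5 × 10⁻⁴ per cycle for a perdeuterated sample. This is still more than a hundred times below Eq. (3). The field $h_z$ also adds a one-time writing error of about $2(rh_z/\nu)^2\simeq15\%$. In protonated DAP at zero field, proton frequencies overlap the nitrogen gaps, so we claim no such lifetime for the crystal used in Ref. [9].

Two further quantities need measurement. A host-induced tilt $\beta$ between the singlet and triplet quadrupole axes adds up to about $4\beta^2$ per cycle, which is 10⁻⁴ at 0.3°. Ground-state nuclear relaxation must also be slow compared with the total readout time.

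## Discussion

For a single nuclear transition, the mixing that speeds up a gate also causes flips under illumination. A spin-1 nucleus in a planar π system escapes this constraint because its hyperfine tensor is nearly uniaxial. The large component writes one parity and conserves another, and a ground-state pulse exchanges the two.

Within the Hamiltonian of Ref. [9], this extends optically detected nuclear control from one triplet lifetime to tens of thousands of cycles, while keeping the enhanced gate speed. The memory holds a classical bit, which is what repetitive readout requires. We have not shown that nuclear phase coherence survives triplet decay.

A first test would not need single molecules. The 0.60 and 3.51 MHz transitions observed in Ref. [9] reverse $R_z$, whereas the 2.91 MHz transition preserves it. In a deuterated crystal under the bias above, a parity imbalance written on the first two lines should persist for thousands of optical cycles. An $x$–$y$ imbalance should vanish within tens.

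Equation (4) also gives a design rule. Synthesis should reduce the in-plane hyperfine components relative to $D$ and preserve planarity, while $A_{zz}$ can remain large.

## Methods

### Zero-Field Spectrum

We use $S_z|X\rangle=i|Y\rangle$ and cyclic permutations, and likewise for the nuclei. Here we drop $V$, which shifts the lines by about $v^2/g\simeq4$ kHz.

With one nucleus in $|z\rangle$, the $XY$ band splits into blocks $\{|Xx\rangle,|Yy\rangle\}$ and $\{|Xy\rangle,|Yx\rangle\}$. About their common centre, the energies are $\pm\lambda_-$ and $\pm\lambda_+$, where

$$
\lambda_\pm=\sqrt{(\Delta\pm\nu)^2/4+A_{zz}^2}.
$$

Thus $\lambda_-=86.61$ MHz and $\lambda_+=89.42$ MHz. With $\tan2\varphi_\pm=2\alpha_\pm$, the upper eigenstates are

$$
\cos\varphi_-|Xx\rangle-\sin\varphi_-|Yy\rangle,\qquad \cos\varphi_+|Xy\rangle+\sin\varphi_+|Yx\rangle .
$$

The operator $S_z$ connects only different blocks. Its matrix elements have magnitude $\sin(\varphi_++\varphi_-)$ at frequency $\lambda_+-\lambda_-=2.81$ MHz, and $\cos(\varphi_++\varphi_-)$ at $\lambda_++\lambda_-=176.03$ MHz. Hence $r=\tan(\varphi_++\varphi_-)$, which lies between $2\alpha_+$ and $2\alpha_-$.

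For even parity, $I_z$ annihilates $|zz\rangle$ and $|xy\rangle-|yx\rangle$, whose line is at $\Delta$. The remaining states are $|\pm\rangle=(|xx\rangle\pm|yy\rangle)/\sqrt2$ and $|t\rangle=(|xy\rangle+|yx\rangle)/\sqrt2$. Up to basis phases and a constant, the block $\{|X+\rangle,|X-\rangle,|Yt\rangle\}$ is

$$
\begin{pmatrix}\Delta/2&\nu&0\\ \nu&\Delta/2&2A_{zz}\\0&2A_{zz}&-\Delta/2\end{pmatrix},
$$

with eigenvalues 97.39, 84.27 and −96.76 MHz. The block with $X$ and $Y$ exchanged has the opposite eigenvalues. Transitions between these two blocks give the other four even lines.

### Proof of the Proposition

Entry through $Z$ causes no flip. Entry through $X$ or $Y$ selects one state, labelled 1, of a two-level block above. The bit flips exactly when decay occurs from the other state, labelled 2.

Let $\sigma=\int_0^\infty\rho\,dt$, $\bar k=(k_1+k_2)/2$ and $d=2\pi(\Delta\pm\nu)$. Integrating the Bloch equation for the coherence gives the net transfer

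$$
J=u(\sigma_{11}-\sigma_{22}),\qquad u=\frac{2(2\pi A_{zz})^2\,\bar k}{d^2+\bar k^2}.
$$

The population equations give $k_1\sigma_{11}=1-J$ and $k_2\sigma_{22}=J$. The flip probability is therefore

$$
J=\frac{uk_2}{k_1k_2+u(k_1+k_2)}.
$$

Since $\bar k^2/d^2<10^{-7}$, we have $u=\alpha^2(k_X+k_Y)$ to that accuracy. Weighting the two entries by $P_X$ and $P_Y$ gives Eq. (2). ∎

### Proof of the Theorem

We use the quantum-jump representation of the master equation [13] and the standard Riccati construction of invariant subspaces [14].

*Step 1: a reversal requires a change of band.* The operator $K=e^{i\pi S_z}R_z$ commutes with $H(t)$ and with $\Gamma=\sum_i\gamma_i|i\rangle\langle i|$. A segment that starts in a bare sublevel with definite $R_z$ therefore keeps a definite $K$. Its final jump selects a bare sublevel, so $R_z$ is again definite. It has reversed exactly when that sublevel lies outside the starting band. By induction this holds for every segment. Evolution in the singlet states conserves $R_z$.

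Within this eigenspace of $K$, call the starting band $a$ and the other band $c$, with projector $\Pi_c$. The unnormalised state starts with unit norm and obeys $\dot\psi=-2\pi i\mathcal H\psi$, where

$$
\mathcal H=H-\frac{i\Gamma}{4\pi}=\begin{pmatrix}\mathcal H_a&B^\dagger\\B&\mathcal H_c\end{pmatrix},\qquad\|B\|\le v .
$$

The reversal probability for this segment is $p_s=\int\|\Gamma^{1/2}\Pi_c\psi\|^2dt$.

*Step 2: an invariant subspace close to band $a$.* Define $\mathcal S(G)=\mathcal H_cG-G\mathcal H_a$. If $c$ is the upper band,

$$
\mathcal S^{-1}(C)=\int_0^\infty e^{-\tau\mathcal H_c}\,C\,e^{\tau\mathcal H_a}\,d\tau .
$$

If $c$ is the lower band, reverse the signs of both exponents and of the integral. The Hermitian parts of the two blocks are separated by $g$, so the integrand has norm at most $e^{-g\tau}\|C\|$. Hence $\|\mathcal S^{-1}\|\le1/g$.

The map $G\mapsto\mathcal S^{-1}(GB^\dagger G-B)$ sends the ball $\|G\|\le\theta$ into itself, with Lipschitz constant $2v\theta/g<1$. Its fixed point satisfies

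$$
B+\mathcal H_cG=G(\mathcal H_a+B^\dagger G). \tag{9}
$$

This says that the subspace of vectors $(\xi,G\xi)$ is invariant under $\mathcal H$.

Only the $XY$ block depends on time, and its derivative has norm $|\dot b|$. Differentiating Eq. (9) gives $g\|\dot G\|\le2v\theta\|\dot G\|+\theta|\dot b|$.

Let $N$ project orthogonally onto the complement of the invariant subspace. Invariance and $\|G\|\le\theta$ give

$$
N\mathcal H=N\mathcal HN,\qquad \|N(1-\Pi_c)\|\le\theta,\qquad\|\Pi_c(1-N)\|\le\theta .
$$

Differentiating $N(\xi,G\xi)=0$ gives $\|\dot N(1-N)\|\le\|\dot G\|$. The operator $\dot N$ is Hermitian and block off-diagonal with respect to $N$, so

$$
\|\dot N\|\le\|\dot G\|\le\frac{\theta|\dot b|}{g-2v\theta}.
$$

*Step 3: one segment.* Put $\eta=N\psi$. Then $\dot\eta=-2\pi iN\mathcal H\eta+\dot N\psi$, and

$$
\frac{d}{dt}\|\eta\|^2=-\langle\eta|\Gamma|\eta\rangle+2\,\mathrm{Re}\langle\eta|\dot N\psi\rangle .
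$$

Define $f^2=\|\eta\|^2+\int^t\langle\eta|\Gamma|\eta\rangle\,dt'$, integrating from the start of the segment. Initially $f\le\theta$, and $\dot f\le\|\dot N\|\,\|\psi\|$. Therefore

$$
f(\infty)\le\theta(1+\kappa_s),\qquad\kappa_s=\frac{\int|\dot b|\,\|\psi\|\,dt}{g-2v\theta}.
$$

Insert $\psi=\eta+(1-N)\psi$ into $p_s$ and use the triangle inequality in $L^2$. The first part contributes at most $f(\infty)$, because $\Pi_c$ commutes with $\Gamma$. For the second part, use $\|\Pi_c(1-N)\|\le\theta$ and $\int\|\psi\|^2dt\le1/\min_i\gamma_i$. With $\gamma_c$ the largest rate in band $c$,

$$
\sqrt{p_s}\le\theta\Big(1+\kappa_s+\sqrt{\gamma_c/\min_i\gamma_i}\Big). \tag{10}
$$

*Step 4: the whole cycle.* The union bound gives $p_z\le\mathbb E\sum_sp_s$. Apply the triangle inequality to Eq. (10) in the norm $(\mathbb E\sum_s|\cdot|^2)^{1/2}$. The first and third terms give $\sqrt n$ and $\sqrt\Lambda$. For the second, the Cauchy–Schwarz inequality gives

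$$
\kappa_s^2\le\frac{\kappa}{g-2v\theta}\int|\dot b|\,e^{k_Zt/2}\,\|\psi_s(t)\|^2dt ,
$$

where $\psi_s$ is zero before segment $s$ begins. The quantity $\mathbb E\sum_s\|\psi_s(t)\|^2$ is the probability that the triplet survives to time $t$, which is at most $e^{-k_Zt}$. Hence $\mathbb E\sum_s\kappa_s^2\le\kappa^2$, and Eq. (4) follows. ∎

### Evaluation of the Bound

The operator $V$ is off-diagonal between the bands, so $v^2=\|\langle Z|V^2|Z\rangle\|=\|A_{xx}^2I_x^2+A_{yy}^2I_y^2\|$. The largest eigenvalue of this asymmetric rotor occurs for total spin 2:

$$
v^2=2(A_{xx}^2+A_{yy}^2)+2\sqrt{A_{xx}^4-A_{xx}^2A_{yy}^2+A_{yy}^4}=4.92\ \text{MHz}^2 .
$$

Since $\|I_z\|=2$ and the spectrum of $Q$ has width $2(\epsilon_y-\epsilon_z)$, we may take

$$
g=D-\sqrt{E^2+(2A_{zz}+b_{\max})^2}-2(\epsilon_y-\epsilon_z).
$$

Table I uses $b_{\max}=5$ MHz at zero field and 95 MHz with the bias.

A π pulse of amplitude $b_1$ and frequency $F$, on a line with matrix element $c_0$, lasts $1/(2b_1c_0)$. It therefore has $\int|\dot b|\,dt=2F/c_0$. This is 365 MHz at zero field. It totals 1192 MHz for the two biased lines, where $c_0=\Delta/F_M$. Repetition every 100 µs multiplies $\kappa$ by at most $(1-e^{-1})^{-1}$.

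Without relaxation, $n=1$ and $n_Z=P_Z$. With total relaxation rate $w$ shared equally, the mean triplet lifetime is still at most $1/k_Z$. Hence $n\le1+w/k_Z$ and $n_Z\le P_Z+w/(2k_Z)$.

### Counting Error

Equation (5) follows from the standard Bhattacharyya argument. Let $L$ be the log-likelihood ratio of the click record for probabilities $q_+$ and $q_-$, and report even parity when $L>0$. For a round that starts with even parity, the conditional mean of its factor in $e^{-L/2}$ decreases with the click probability. It is therefore at most

$$
\sqrt{q_+q_-}+\sqrt{(1-q_+)(1-q_-)}\le\exp\!\big[-\tfrac12(\sqrt{q_+}-\sqrt{q_-})^2\big].
$$

Multiplying over rounds and applying Markov's inequality bounds the probability of an error without a reversal. Odd parity is treated in the same way with $e^{L/2}$. A reversal occurs with probability at most $2mp_z$, which completes Eq. (5).

### Data Availability

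No experiments or simulations were performed. All numbers follow from the stated formulas, the cited parameters and the assumptions identified in the text.
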